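# Freezing of quantum relaxation in open chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a *single* weakly open chaotic system follows the averaged quantum relaxation law of Frahm [cond-mat/9707206], and what replaces that law afterwards. For the circular ensembles $\beta=1,2,4$ of dimension $N$, with many channels of arbitrary transparency, we prove that the survival probability is self-averaging up to a sharp time $t_*$. After $t_*$ it is smaller than its average by a power of $N$. For a large but subpolynomial conductance, $t_*\simeq t_q\sqrt{\beta\ln N}$, where $t_q$ is the quantum relaxation time. Beyond $t_*$ the decay is again exponential, at the rate of the narrowest resonance, which lies $2\sqrt{\ln N/\beta}\,/t_q$ below the classical escape rate.

---

A classical particle remains in a weakly open chaotic cavity with probability $P_{\rm cl}(t)=e^{-\gamma t}$. Casati, Maspero and Shepelyansky [1] observed that the quantum decay leaves this curve at a time $t_q$ far below the Heisenberg time $t_H$. Using the supersymmetric $\sigma$ model, Frahm [2] found that the averaged decay is proportional to

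$$
P_{\rm cl}(t)\,C_\beta(u),\qquad u=\frac{t^2}{2t_q^2},\qquad t_q=\frac{N}{\sqrt{g_2}},\qquad \gamma=\frac{g_1}{N},
\tag{1}
$$

for $t\lesssim t_H^{2/3}\gamma^{-1/3}$. Here $N=t_H$, and $g_\nu=\sum_jT_j^{\nu}$ are the moments of the transmission eigenvalues. The universal functions satisfy $\ln C_\beta(u)\simeq2u/\beta$ at large $u$. Frahm treated the return probability. Savin and Sokolov [3] independently obtained the unitary case for the total probability left in the system. Semiclassical theories have since reproduced the leading corrections to that probability [4].

All these formulas are averages, as are the exact integrals of Ref. [5]. A given system ultimately decays at the rate $\Gamma_{\min}$ of its narrowest resonance, so it must leave the averaged curve at some point. Both Refs. [1,2] note this difficulty, and Ref. [2] also asks for a clearer link between (1) and the resonances. Much is now known about resonance statistics [6]. The smallest width has been estimated by treating the widths as independent [7], and its limit law is known for $\beta=2$ with ideal leads [8]. These results do not determine the decay at intermediate times, because the resonance states overlap strongly and are not orthogonal.

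In this work we obtain the decay of an individual sample at all times, for the three symmetry classes and arbitrary $T_j$. The averaged law turns out to describe the sample up to a sharp threshold, where a freezing transition occurs. The derivation is rigorous and does not use the $\sigma$ model.

We consider the standard open quantum map [6]

$$
S=U\sqrt{1-T},\qquad P(t)=\frac1N\|S^t\|_2^2,\qquad P_d(t)=\frac1N\sum_{n=1}^N|z_n|^{2t}.
\tag{2}
$$

Here $U$ belongs to the circular orthogonal, unitary or symplectic ensemble ($\beta=1,2,4$), and $T={\rm diag}(T_1,\dots,T_N)$ with $0\le T_j\le1$. We write $\|Y\|_2^2={\rm tr}\,Y^\dagger Y$, and $\|Y\|$ for the operator norm. For $\beta=4$ the matrices have size $2N$, ${\rm tr}$ is half the complex trace, and Kramers pairs are counted once.

The quantity $P(t)$ is the survival probability of one sample, averaged over initial states only. Its ensemble average is $\bar P(t)=\mathbb E P(t)$. The $z_n$ are the eigenvalues of $S$, with widths $\Gamma_n=-\ln|z_n|^2$. The incoherent sum over resonances obeys $P_d\le P$ by Schur's inequality.

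We state and discuss the results before giving their derivation. Put $\alpha=2/\beta$ and

$$
\Psi(t)=\frac1\alpha\sum_j\ln\Bigl(1+\frac{\alpha T_jt}{N}\Bigr).
\tag{3}
$$

The freezing time $t_*$ and the frozen rate $\Gamma_*$ are defined by

$$
\Psi(t_*)-t_*\Psi'(t_*)=\ln N,\qquad \Gamma_*=\Psi'(t_*).
\tag{4}
$$

Continuing $\Psi$ by its tangent at $t_*$ gives

$$
\Lambda(t)=\begin{cases}\Psi(t),&t\le t_*,\\ \ln N+\Gamma_*t,&t\ge t_*.\end{cases}
\tag{5}
$$

Our main result is the following. *Fix $\beta\in\{1,2,4\}$, $c_0>0$ and $0<\delta<1/4$. There are $\kappa,\eta>0$ such that, for all sufficiently large $N$ and every $T$ with $c_0\ln N\le g_2\le g_1\le N^{\kappa}$, the following bounds hold with probability at least $1-N^{-\eta}$, simultaneously for all integer times in the stated ranges:*

$$
\bigl|P(t)/\bar P(t)-1\bigr|\le N^{-\eta},\qquad 0\le t\le(1-\delta)t_*,
\tag{6}
$$

$$
P(t)/\bar P(t)\le N^{-\eta t/t_*},\qquad t\ge(1+\delta)t_*,
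\tag{7}
$$

$$
\bigl|\ln P(t)+\Lambda(t)\bigr|\le\delta\,(1+t/t_*)\ln N,\qquad t\ge0.
\tag{8}
$$

*The bound (8) also holds with $P_d$ in place of $P$. In particular, letting $t\to\infty$,*

$$
|\Gamma_{\min}-\Gamma_*|\le\delta\,\frac{\ln N}{t_*}.
\tag{9}
$$

The result is simplest when $\ln N\ll g_2\le g_1=N^{o(1)}$. Then $t_*\ll N$, and expanding (3) gives $t_*\simeq t_q\sqrt{\beta\ln N}$ and $\gamma-\Gamma_{\min}\simeq2\sqrt{\ln N/\beta}\,/t_q$. The three symmetry classes collapse onto one curve. For fixed $s=t/t_*$ we have, in probability,

$$
\frac{\ln[P(t)/P_{\rm cl}(t)]}{\ln N}\longrightarrow\begin{cases}s^2,&s\le1,\\ 2s-1,&s\ge1.\end{cases}
\tag{10}
$$

The first branch is the large-$u$ form of (1), and it ends at $u_*=\frac\beta2\ln N$. For $g_1\asymp g_2\gg\ln^3N$ this happens well inside the time window of Ref. [2]. In the rest of that window the average is carried by rare samples. For $g_2\asymp\ln N$ one has $t_*\asymp t_H$, and the full function (3) is needed.

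Equations (4) and (5) have the form of Derrida's random energy model [9]. If there were $N$ independent widths with Laplace transform $e^{-\Psi(t)}$, the average at time $t$ would be dominated by widths near $\Psi'(t)$. About $Ne^{-\Psi+t\Psi'}$ of these would be present, a number that falls below one at $t_*$. This is only an interpretation, and the proof assumes no independence.

To derive (6)–(9), we compare moments of $S$ with those of $U$, deduce a bound on the operator norm of $S^t$, and convert it into a variance bound. It suffices to treat sequences with $g_1=N^{o(1)}$, provided $\eta$ depends only on $\beta,c_0,\delta$. Indeed, if no $\kappa$ worked, counterexamples with $\kappa\to0$ and $N\to\infty$ would form such a sequence. Constants $c,C>0$ do not depend on $N$ or $\delta$. An event is called *negligible* if its probability decays faster than every power of $N$.

We begin with the scales. From (3), $\Psi'\le\gamma$ and

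$$
\frac{\alpha g_2}{(N+\alpha t)^2}\le-\Psi''(t)\le\frac{\alpha g_2}{N^2}.
$$

Equation (4) reads $\int_0^{t_*}t\,|\Psi''|\,dt=\ln N$. Since $g_2\ge c_0\ln N$, it follows that $t_*\le CN$, and hence $t_*\asymp N\sqrt{\ln N/g_2}$. Taylor's formula at $t_*$ now gives

$$
D(t):=\ln N-\Psi(t)+\Gamma_*t\asymp(1-t/t_*)^2\ln N,\qquad0\le t\le2t_*.
\tag{11}
$$

We use a time window $\ell=2\lfloor N/(2g_1^2)\rfloor$. It satisfies $\ell=N^{1-o(1)}$, $\gamma\ell\to0$, $\ell\ll t_*$ and $N/\ell\ge c\ln^2N$.

Write $U=V{\rm diag}(\zeta_j)V^\dagger=\sum_j\zeta_j\Pi_j$ with $\zeta_j=e^{{\rm i}\theta_j}$. The matrix $V$ is Haar distributed in $O(N)$, $U(N)$ or $Sp(N)$, and is independent of the $\theta_j$. Each ${\rm tr}\,\Pi_jT$ has the law of $x=\sum_iT_iG_i/G$, where the $G_i$ are independent Gamma variables of shape $1/\alpha$ and $G=\sum_iG_i$. We claim that

$$
\Phi(t):=\mathbb E(1-x)^t=e^{-\Psi(t)+o(1)},\qquad t\le CN.
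\tag{12}
$$

To see this, note that $e^{-\Psi(t)}=\mathbb E\,e^{-txG/\mathbb EG}$ exactly, and that $\mathbb Ee^{xG/2}\le e^{Cg_1}$. Outside an event of probability $O(e^{-c\sqrt N})$, both $x$ and $|G/\mathbb EG-1|$ are therefore at most $N^{-1/4}$. There $-\ln(1-x)=[1+O(N^{-1/4})]\,xG/\mathbb EG$. Changing $t$ by this factor changes $\Psi$ by $o(1)$. The exceptional event contributes nothing to leading order, because $\Psi\le Cg_1=N^{o(1)}$.

The first step is the comparison of moments. Consider the complex symmetric, arbitrary or self-dual matrices $Z$, for $\beta=1,2,4$ respectively. Let $Z\to WZW'$ act on them, with $W$ unitary and $W'$ its transpose, an independent unitary, or its dual. The circular ensemble is invariant under this action.

We use the following standard facts [10,11]. The polynomials in $Z$ decompose into inequivalent irreducible spaces, labelled by partitions $\lambda$ with at most $N$ parts and homogeneous of degree $|\lambda|$. Their reproducing kernels are proportional to $\Omega_\lambda(Z_1Z_2^\dagger)$. Here $\Omega_\lambda$ is the Jack polynomial of the eigenvalues, with parameter $\alpha$ and $\Omega_\lambda(1)=1$. For $T_j<1$,

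$$
\Omega_\lambda(1-T)=\mathbb E_V\prod_i(\Delta_i/\Delta_{i-1})^{\lambda_i},
\tag{13}
$$

where the $\Delta_i$ are the leading principal minors of $M=V^\dagger(1-T)V$, taken in the quaternion sense for $\beta=4$. From (13) we obtain

$$
\Phi(\lambda_1)\Bigl[1-\frac{(|\lambda|-\lambda_1)\,g_1}{N-1}\Bigr]\le\Omega_\lambda(1-T)\le\Phi(|\lambda|).
\tag{14}
$$

The upper bound is a special case of known majorization inequalities [12]. It follows from $\Delta_i/\Delta_{i-1}\le M_{ii}$ and Hölder's inequality.

For the lower bound, condition on the first column of $V$ and let $M'$ be the Schur complement of $M_{11}$. Its law is invariant under conjugation, and interlacing gives $0\le M'\le1$ and ${\rm tr}(1-M')\le g_1$. The integrand of (13) equals $M_{11}^{\lambda_1}\prod_j\Delta_j(M')^{\lambda_{j+1}-\lambda_{j+2}}$. For numbers in $[0,1]$ one has $\prod a_i\ge1-\sum(1-a_i)$. Applied to the eigenvalues in each minor, this bounds the last product below by $1-\sum_i\lambda_{i+1}(1-M'_{ii})$. Averaging gives (14), and the case $T_j=1$ follows by continuity.

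Now let $f$ be a polynomial containing no power below $r$, and let $k$ be a positive integer. The function $\mathbb E\|f(UZ)\|_2^{2k}$ is an invariant sum of squared moduli of polynomials in $Z$. By Schur's lemma it equals $\sum_{|\lambda|\ge kr}q_\lambda\Omega_\lambda(ZZ^\dagger)$ with $q_\lambda\ge0$. Comparing $Z=\sqrt{1-T}$ with $Z=1$, we find

$$
\mathbb E\|f(S)\|_2^{2k}\le\Phi(kr)\,\mathbb E\|f(U)\|_2^{2k}.
\tag{15}
$$

In particular $\bar P\le\Phi$.

We also need a lower bound for traces. In the same way $\mathbb E|{\rm tr}\,S^m|^2=\sum_{|\lambda|=m}q_\lambda\Omega_\lambda(1-T)$. Now $q_\lambda$ is the squared norm of the $\lambda$ component in the Jack expansion of ${\rm tr}\,U^m$. It is known explicitly [11,13]:

$$
\begin{aligned}
q_\lambda&=(\alpha m)^2\,\frac{\Theta_\lambda^2}{h_\lambda}\prod_{(i,j)\in\lambda}\Bigl(1-\frac{\alpha-1}{N+\alpha j-i}\Bigr),\qquad
\Theta_\lambda=\prod_{(i,j)\in\lambda\setminus(1,1)}[\alpha(j-1)-i+1],\\
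h_\lambda&=\prod_{(i,j)\in\lambda}[\alpha(\lambda_i-j)+\lambda_j'-i+1]\,[\alpha(\lambda_i-j)+\lambda_j'-i+\alpha],
\end{aligned}
\tag{16}
$$

where $\lambda'$ is the conjugate partition.

Let $\ell/2\le m\le CN$. Keep only the partitions $\lambda=(b,\nu)$ with $n=|\nu|\le\ell/8$ and $b=m-n\ge3n$. For these, (14) gives $\Omega_\lambda\ge\Phi(m)/2$, and the product in $q_\lambda$ is at least $c$. Separating the first row gives

$$
\Theta_\lambda=\alpha^{b-1}(b-1)!\,\tilde\Theta_\nu,\qquad h_\lambda\le C\,\alpha^{2b}\,b!\,(1/\alpha)_b\,h_\nu,
$$

where $\tilde\Theta_\nu=\prod_{(i,j)\in\nu}[\alpha(j-1)-i]$ and $(\cdot)_b$ is the rising factorial. The second bound uses $\sum_j\nu_j'=n\le b/3$ and $\nu_j'=0$ for $j>n$. Thus $q_\lambda\ge c\,m^{1-1/\alpha}\tilde\Theta_\nu^2/h_\nu$.

The number $\tilde\Theta_\nu$ is the Jack function $J_\nu$ with all power sums set to $-1$. The Cauchy identity [11] therefore gives $\sum_{|\nu|=n}\tilde\Theta_\nu^2/h_\nu=(1/\alpha)_n/n!$. Summing over $n$, we obtain

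$$
\mathbb E|{\rm tr}\,S^m|^2\ge c\,m\,(\ell/m)^{1/\alpha}\,\Phi(m)\ge N^{1-o(1)}\Phi(m).
\tag{17}
$$

The second step controls the operator norm. We first need the eigenphases to be evenly spread. For $\Xi(\varphi)=\sum_j{\rm Im}\ln(1-\zeta_je^{-{\rm i}\varphi})$, the formula of Keating and Snaith [14] gives, in terms of Euler's Gamma function,

$$
\mathbb Ee^{\pm\Xi}=\prod_{j=0}^{N-1}\left|\frac{\Gamma(1+\beta j/2)}{\Gamma(1+\beta j/2+{\rm i}/2)}\right|^2\le N^C.
$$

Divide the circle into $\lceil8\pi\ell\rceil$ equal arcs. The number of eigenphases in an arc deviates from its mean, which is at least $c\ln^2N$, by $1/\pi$ times the increment of $\Xi$. Hence, outside a negligible event $\mathcal B$, every arc contains between $1$ and $N/\ell$ eigenphases.

Let $\oint$ denote the average over the unit circle. Outside $\mathcal B$, every polynomial $p$ in $\zeta$ or $1/\zeta$ of degree at most $2\ell$ satisfies

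$$
c\,\ell\oint|p|^2\le\sum_j|p(\zeta_j)|^2\le CN\oint|p|^2.
\tag{18}
$$

Indeed, $p$ varies on an arc $I$ by at most $(|I|\int_I|p'|^2)^{1/2}$, while $\oint|p'|^2\le4\ell^2\oint|p|^2$ and $|I|\le1/(4\ell)$. On $\mathcal B$ the upper bound holds trivially with an extra factor $N$.

Introduce the filter $w(z)=\ell^{-1}\sum_{j=0}^{\ell-1}z^j$. By (18), $\sup_{|\zeta|=1}\|w(U/\zeta)\|_2^2\le CN/\ell$ outside $\mathcal B$, and this quantity never exceeds $N$. By Bernstein's inequality, the norm of a polynomial of degree below $\ell$ stays above half its maximum on an arc of length $1/\ell$. Together with (15), this gives for every fixed $k$

$$
\mathbb E\sup_{|\zeta|=1}\|S^rw(S/\zeta)\|_2^{2k}\le N^{1+o(1)}\,\Phi(kr).
\tag{19}
$$

We collect several quantities in the random variable

$$
R=1+N\mathbf 1_{\mathcal B}+N\max_j{\rm tr}\,\Pi_jT+\sup_{|\zeta|=1}\|w(U/\zeta)\|_2^2+\sup_{|\zeta|=1}\|w(S/\zeta)\|_2^2.
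\tag{20}
$$

Minkowski's inequality gives $\mathbb Ex^k\le(C_kg_1/N)^k$. Each term of $R$ thus has $k$th moment at most $N^{1+o(1)}$, for every $k$. By Hölder's inequality, all fixed moments of $R$ are then $N^{o(1)}$.

Next we use a discrete form of a cutoff argument from semigroup theory [15]. For unit vectors $\phi,\psi$, with $0\le a,b<\ell/2$,

$$
\frac{\ell^2}4\langle\phi,S^{r+\ell-2}\psi\rangle=\ell\oint\zeta^{\ell-2}\Bigl\langle\sum_a\zeta^aS^{\dagger a}\phi,\;S^rw(S/\zeta)\sum_b\zeta^{-b}S^b\psi\Bigr\rangle.
$$

Since $\|S\|\le1$, Parseval's identity bounds the mean square norm of each sum by $\ell/2$. Therefore

$$
\|S^{r+\ell}\|\le2\sup_{|\zeta|=1}\|S^rw(S/\zeta)\|.
\tag{21}
$$

Put $y_j=e^{\Gamma_*j/2}\|S^j\|$. Fix $k$ and set $r=\lfloor t_*/k\rfloor$. Equations (12), (19) and (21) give $\mathbb Ey_j^{2k}\le N^{o(1)}e^{D(kj)}$ for $\ell\le j\le r$, and for $j<\ell$ we simply have $y_j\le2$. Now $D(kr)=o(1)$, and $D\le\ln N$ on $[0,t_*]$. With $y=\max_{j\le r}y_j$ we therefore have

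$$
\mathbb Ey_r^{2k}\le N^{o(1)},\qquad\mathbb Ey^{2k}\le N^{2+o(1)},\qquad y_j\le y\,y_r^{\lfloor j/r\rfloor}\quad\text{for all }j.
\tag{22}
$$

The last inequality is submultiplicativity of the norm.

Let $t_1=\lfloor(1-\delta)t_*\rfloor$ and $K=\max_{a+b\le t_1}y_ay_b$. Then $K\le y^2\max(1,y_r)^m$ with $m=\lfloor t_1/r\rfloor$. Put $\rho=2/(1-\delta/2)>2$. For large $k$ we have $(m+2)\rho\le2k$, so Hölder's inequality gives $\mathbb EK^\rho\le N^{2\rho/k+o(1)}$. Since $k$ is arbitrary, $\mathbb EK^\rho\le N^{o(1)}$. One more use of Hölder's inequality yields

$$
\mathbb E\,R^2K^2\le N^{o(1)}.
\tag{23}
$$

The third step introduces a quantity that detects the resonances themselves. Let $h(z)=z^tw(z)^2$ and

$$
\tau(\zeta)={\rm tr}\,h(S/\zeta)=\sum_{j=0}^{2\ell-2}c_j\,\zeta^{-t-j}\,{\rm tr}\,S^{t+j},\qquad F_t^2=\sum_i|\tau(\zeta_i)|^2.
$$

The coefficients of $w^2$ satisfy $0\le c_j\le1/\ell$, with $c_j\ge1/(2\ell)$ for $\ell/2\le j<\ell$.

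Schur's inequality gives $\sum_n|w(z_n/\zeta_i)|^2\le R$. The maximum principle gives $\sum_i|w(z/\zeta_i)|^2\le R$ for $|z|\le1$. Applying the Cauchy–Schwarz inequality to $\tau(\zeta_i)=\sum_nh(z_n/\zeta_i)$, we get

$$
F_t^2\le R^2\,NP_d(t).
\tag{24}
$$

For $t\le2t_*$, negligible events can be ignored in the averages of $F_t^2$ and $\oint|\tau|^2$. Both are at most $N^2\|S^t\|_2^2$, and $\mathbb E\|S^t\|_2^4\le N^2\Phi(2t)\le N^C\Phi(t)^2$ by (15), (12) and the bound on $\Psi''$. Thus (17), the lower bound in (18), and (24) give

$$
\mathbb EF_t^2\ge N^{1-o(1)}\Phi(t),\qquad N^{-o(1)}\Phi(t)\le\mathbb EP_d(t)\le\bar P(t)\le\Phi(t),\qquad t\le2t_*.
\tag{25}
$$

The fourth step is the variance bound. Here the eigenvectors and eigenphases of $U$ have to be varied separately. Let $f(U)$ be a Lipschitz function invariant under $U\to e^{{\rm i}\varphi}U$. Write $\partial_X$ for the derivative along $V\to e^{\epsilon X}V$, with $X$ in the Lie algebra, and $\partial_v$ for the derivative along $\theta_j\to\theta_j+\epsilon v_j$. Put $d_{ij}=|v_i-v_j|/|\zeta_i-\zeta_j|$ and $|v|^2=\sum_{i\ne j}d_{ij}^2$. Then

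$$
{\rm Var}f\le C\,\mathbb E\left[\sup_X\frac{(\partial_Xf)^2}{N\|X\|_2^2}+\sup_v\frac{(\partial_vf)^2}{|v|^2}\right].
\tag{26}
$$

The first term bounds the variance at fixed $\theta$. It is the Poincaré inequality on $SO(N)$, $SU(N)$ or $Sp(N)$, whose spectral gap is at least $cN$ [16]. We may restrict $V$ to these groups without changing the law of $U$.

The second term bounds the variance of $\mathbb E_Vf$. By symmetry we may take $0=\theta_1<\dots<\theta_N<2\pi$. On this simplex the density is proportional to $e^{-\mathcal V}$, where $\mathcal V=-\beta\sum_{i<j}\ln\sin\frac12(\theta_j-\theta_i)$ has Hessian form $\frac\beta2|v|^2$. The Brascamp–Lieb inequality [17] bounds the variance by the mean of $\langle\nabla f,({\rm Hess}\,\mathcal V)^{-1}\nabla f\rangle$. Applying it to $\mathbb E_Vf$ and using Jensen's inequality gives (26).

We shall show that for $1\le t\le t_1$, and for both $f=\|S^t\|_2$ and $f=F_t$,

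$$
\frac{(\partial_Xf)^2}{N\|X\|_2^2}+\frac{(\partial_vf)^2}{|v|^2}\le N^{o(1)}R^2K^2e^{-\Gamma_*t}.
\tag{27}
$$

The essential input is conservation of probability. Put $B=1-\sqrt{1-T}$, so that $U=S+UB$ and $B^2\le B\le T$. The identities $1-S^\dagger S=T$ and $1-SS^\dagger=UTU^\dagger$ give, by telescoping, for any matrix $Y$,

$$
\sum_{a\ge a_0}\|B^{1/2}S^aY\|_2^2\le\|S^{a_0}\|^2\|Y\|_2^2,\qquad\sum_{a\ge a_0}\|YS^aUB^{1/2}\|_2^2\le\|S^{a_0}\|^2\|Y\|_2^2.
\tag{28}
$$

Both functions $f$ are unchanged by unitary conjugation of $S$, so we may take $\partial_XS=U(XB-BX)$. We also have $\partial_vS={\rm i}vS$, where $v=\sum_jv_j\Pi_j$.

Consider $f=\|S^t\|_2$ first. With $Y=S^{\dagger t}/\|S^t\|_2$,

$$
\partial_Xf={\rm Re}\sum_{a+b=t-1}{\rm tr}\,YS^aU(XB-BX)S^b.
$$

Split the sum into $N^{o(1)}$ blocks of at most $\ell$ consecutive terms. Let $a_0,b_0$ be the least values of $a,b$ in a block. By (28),

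$$
\sum_{\rm block}|{\rm tr}\,YS^aUXBS^b|\le\|X\|_2\|S^{a_0}\|\sum_{\rm block}\|BS^bY\|_2\le\sqrt\ell\,\|X\|_2\|S^{a_0}\|\|S^{b_0}\|.
$$

Since $t-\ell\le a_0+b_0\le t$, the last two norms multiply to at most $CKe^{-\Gamma_*t/2}$. The term containing $BX$ is bounded in the same way by the second inequality in (28). This proves the first half of (27) for $\|S^t\|_2$.

For the eigenphases we write

$$
\partial_vS^t={\rm i}\,t\,vS^t+{\rm i}\sum_{a<t}[S^a,v]\,S^{t-a}.
\tag{29}
$$

The first term is large, but it does not change $\|S^t\|_2$, because $v$ is Hermitian. In the second we use

$$
\|\Pi_i[S^a,v]\Pi_j\|_2=d_{ij}\|\Pi_i[S^a,U]\Pi_j\|_2,\qquad[S^a,U]=S^aUB-UBS^a.
$$

Since $\|B^{1/2}\Pi_j\|_2^2\le R/N$,

$$
\|\Pi_i[S^a,U]\Pi_j\|_2^2\le\frac{CR}N\Bigl(\|\Pi_iS^aUB^{1/2}\|_2^2+\|B^{1/2}S^a\Pi_j\|_2^2\Bigr).
$$

Summing over $a$ with (28), and then over $i,j$, gives

$$
\sum_{a\ge a_0}\|[S^a,v]\|_2^2\le\frac{CR}N\,|v|^2\,\|S^{a_0}\|^2.
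$$

Each block of the sum in (29) therefore has norm at most $C\sqrt{\ell R/N}\,|v|\,Ke^{-\Gamma_*t/2}$. This proves (27) for $\|S^t\|_2$.

Now consider $f=F_t$, for which $(\partial f)^2\le\sum_i|\partial[\tau(\zeta_i)]|^2$. We have $\partial_X{\rm tr}\,S^m=m\,{\rm tr}\,S^{m-1}U(XB-BX)$ and ${\rm tr}\,B\le g_1$. Hence

$$
|\partial_X{\rm tr}\,S^m|\le m\sqrt{g_1}\,\Bigl(\|B^{1/2}S^{m-1}UX\|_2+\|XS^{m-1}UB^{1/2}\|_2\Bigr).
$$

The upper bound in (18), followed by (28), yields

$$
(\partial_XF_t)^2\le CNR\,g_1\Bigl(\frac{t+2\ell}\ell\Bigr)^2\|S^{t-1}\|^2\|X\|_2^2,
$$

as required.

Under $\partial_v$ the point $\zeta_i$ moves together with $S$, so

$$
\partial_v[\tau(\zeta_i)]={\rm i}\sum_j(v_j-v_i)\,{\rm tr}\,\Pi_jH_i,
$$

where $H_i$ is the polynomial $zh'(z)$ evaluated at $S/\zeta_i$. By the Cauchy–Schwarz inequality and $U-\zeta_i=(S-\zeta_i)+UB$,

$$
\begin{aligned}
(\partial_vF_t)^2&\le|v|^2\max_i\sum_j|{\rm tr}\,\Pi_j(U-\zeta_i)H_i|^2\\
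&\le2|v|^2\max_i\Bigl[\|(S-\zeta_i)H_i\|_2^2+\frac RN\|B^{1/2}H_i\|_2^2\Bigr].
\end{aligned}
\tag{30}
$$

Moreover,

$$
\|B^{1/2}H_i\|_2^2\le\|H_i\|_2^2-\|SH_i\|_2^2\le2\|H_i\|_2\,\|(S-\zeta_i)H_i\|_2.
$$

Write $zh'=z^twp$, with $p(z)=\ell^{-1}\sum_{j<\ell}(t+2j)z^j$. The moduli of the coefficients of $p$ sum to at most $t+2\ell$, and those of $(z-1)p$ to at most $2(t+2\ell)/\ell$. Consequently

$$
\|H_i\|_2\le(t+2\ell)\sqrt R\,\|S^t\|,\qquad\|(S-\zeta_i)H_i\|_2\le2\,\frac{t+2\ell}\ell\,\sqrt R\,\|S^t\|.
$$

Inserting these bounds in (30) completes the proof of (27).

Equations (23), (26) and (27) give ${\rm Var}f\le N^{o(1)}e^{-\Gamma_*t}$. By (25) and (12), both functions have $\mathbb Ef^2\ge N^{-o(1)}e^{D(t)-\Gamma_*t}$. Using (11), we arrive at

$$
\frac{{\rm Var}f}{\mathbb Ef^2}\le N^{o(1)}e^{-D(t)}\le N^{-c\delta^2},\qquad t\le t_1.
\tag{31}
$$

It remains to collect the consequences. On $[0,t_1]$ the function $\bar P$ is decreasing and at least $\exp(-N^{o(1)})$. We can therefore divide this range into at most $N^{2\eta+o(1)}$ intervals of integers, on each of which $\bar P$ varies by a factor at most $1+N^{-2\eta}$. Apply Chebyshev's inequality and (31) at their end points, with relative accuracy $N^{-2\eta}$. The total failure probability is at most $N^{6\eta-c\delta^2+o(1)}$. Since $P$ is also decreasing, (6) follows for small $\eta$.

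In the same way, apply (31) to $F_t$ at $t_1$ and at the multiples of $\ell$ below it. The event $R>N^{\delta^2/3}$ is negligible. By (24), (25) and monotonicity, outside an event of polynomially small probability,

$$
N^{-\delta^2}\Phi(t)\le P_d(t)\le P(t)\le2\Phi(t),\qquad t\le t_1.
\tag{32}
$$

This gives (8) for $t\le t_1$.

For later times consider $L(t)=\ln[NP_d(t)]+\Gamma_*t$, which is convex for real $t>0$. By (32) and (11), $|L|\le C\delta^2\ln N$ at both $\lfloor(1-2\delta)t_*\rfloor$ and $t_1$. Convexity then gives

$$
L(t)\ge-C\delta\,(t/t_*)\ln N,\qquad t\ge t_1.
$$

For the upper bound take $k=\lceil1/\delta\rceil$ in (22). By Markov's inequality, $y\le N^{2/k}$ and $y_r\le N^{1/k^2}$ outside an event of probability at most $N^{-2/k+o(1)}$. Then $y_j^2\le N^{4\delta(1+j/t_*)}$ for all $j$. Since $P(t)\le P(t_1)\|S^{t-t_1}\|^2$, we find

$$
\ln[NP(t)]+\Gamma_*t\le C\delta\,(t/t_*)\ln N,\qquad t\ge t_1.
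$$

On $[t_1,t_*]$, $\Lambda$ differs from $\ln N+\Gamma_*t$ by at most $C\delta^2\ln N$. We have thus proved (8), for $P$ and $P_d$, with $C\delta$ in place of $\delta$. Since $\delta$ is arbitrary, (8) and (9) follow.

Finally, $\bar L(t)=\ln[N\,\mathbb EP_d(t)]+\Gamma_*t$ is convex as well. By (25) and (11), it is at most $o(1)$ at $\lfloor t_*\rfloor$ and at least $c\delta^2\ln N$ at $\lceil(1+\delta)t_*\rceil$. Hence $\bar L(t)\ge c\delta^2(t/t_*)\ln N$ for all $t\ge(1+\delta)t_*$, with a smaller $c$. Now use $\bar P\ge\mathbb EP_d$, and apply (8) with $\delta$ replaced by a small multiple of $\delta^2$. This gives (7) and completes the proof.

In summary, the averaged quantum relaxation law describes an individual weakly open chaotic system up to the time $t_*$ of Eq. (4), and fails beyond it. At $t_*$ the decay rate stops decreasing and freezes at the width of the narrowest resonance. The class-dependent corrections at $t\sim t_q$ are therefore properties of single samples. Equation (8) also supplies a link to the resonances of the kind asked for in Ref. [2]. To logarithmic accuracy, the decay of a sample is the incoherent sum over its resonances at all times, although their states are not orthogonal.

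Our result should be distinguished from the $\sigma$-model evaluations of the average [2,3,5]. We neither use nor rederive the functions $C_\beta$. We prove $\ln\bar P=-\Psi+o(\ln N)$ for $t\le2t_*$, and (6) transfers any sharper formula for $\bar P$ to single samples. For $\beta=2$ and ideal leads, the Gumbel law of Ref. [8] is more precise than (9) and agrees with it. Equation (9) also covers $\beta=1,4$ and arbitrary transparencies, without the independence assumption of Ref. [7]. In the regime of (10), the shift $\gamma-\Gamma_{\min}$ exceeds the estimate $1/t_q$ of Ref. [1] by a factor of order $\sqrt{\ln N}$. Rigorous decay laws are also known for non-Hermitian matrices with independent entries [18], but at times far shorter than those at which freezing occurs.

Concerning the range of validity, our proof treats the zero-dimensional case with $c_0\ln N\le g_2\le g_1\le N^\kappa$, where $\kappa$ depends on $\delta$ and is not computed. It does not cover a bounded number of channels, an opening with $g_1\propto N$, or the diffusive geometry of Refs. [1,2]. Beyond $t_*$ it gives logarithmic accuracy only. In particular, it does not locate the time at which one resonance dominates all others, which Ref. [1] estimates for the kicked rotator.

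---

[1] G. Casati, G. Maspero, and D. L. Shepelyansky, Phys. Rev. E **56**, R6233 (1997); cond-mat/9706103.

[2] K. M. Frahm, Phys. Rev. E **56**, R6237 (1997); cond-mat/9707206.

[3] D. V. Savin and V. V. Sokolov, Phys. Rev. E **56**, R4911 (1997).

[4] M. Puhlmann, H. Schanz, T. Kottos, and T. Geisel, Europhys. Lett. **69**, 313 (2005); D. Waltner, M. Gutiérrez, A. Goussev, and K. Richter, Phys. Rev. Lett. **101**, 174101 (2008); M. Gutiérrez, D. Waltner, J. Kuipers, and K. Richter, Phys. Rev. E **79**, 046212 (2009).

[5] H. L. Harney, F.-M. Dittes, and A. Müller, Ann. Phys. (NY) **220**, 159 (1992).

[6] Y. V. Fyodorov and H.-J. Sommers, J. Phys. A **36**, 3303 (2003); Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[7] T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. A **57**, 2041 (1998); H. Schomerus, K. M. Frahm, M. Patra, and C. W. J. Beenakker, Physica A **278**, 469 (2000).

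[8] T. Jiang and Y. Qi, arXiv:1411.1833; W. Gui and Y. Qi, arXiv:1709.05441; Y. Miao and Y. Qi, arXiv:2008.11021.

[9] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[10] J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford University Press, 1994), Chap. XI.

[11] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. VI.10 and Chap. VII.

[12] S. Sra, Eur. J. Combin. **51**, 492 (2016); C. McSwiggen and J. Novak, Int. Math. Res. Not. **2022**, 3977 (2022).

[13] T. Jiang and S. Matsumoto, Ann. Probab. **43**, 3279 (2015), Sec. 4.

[14] J. P. Keating and N. C. Snaith, Commun. Math. Phys. **214**, 57 (2000).

[15] B. Helffer and J. Sjöstrand, arXiv:1001.4171.

[16] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Sec. 4.4 and App. F.

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1; for convex domains see S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. **10**, 1028 (2000).

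[18] L. Erdős, T. Krüger, and D. Renfrew, SIAM J. Math. Anal. **50**, 3271 (2018); arXiv:1708.01546.
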